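\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fp}{\operatorname{fp}}

\title{A Local Proof of the Duality Formulas for Quantum Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Hock and Shadrin for the action of the $x$-$y$ duality and the symplectic duality on wave functions with arbitrary base points and on their quantum curves. The proof starts from the definition of the $x$-$y$ swap. The duality for kernels and the regularity of the dual differentials on the diagonals, which were inputs of the original proof, come out as consequences.
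\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Topological recursion \cite{EO} attaches a system of symmetric differentials $\omega_{g,n}$ to a curve with two functions $x$ and $y$. The integrals of these differentials assemble into a wave function. In many cases it satisfies a differential or difference equation that quantizes the curve \cite{BergE,BE}. Exchanging $x$ and $y$ changes the differentials by an explicit sum over graphs, which was conjectured in \cite{BCGLS}, simplified in \cite{H1} and proved in \cite{ABDKS1}. Two such swaps with a shift between them give the symplectic duality \cite{BDKS,ABDKS4}.

Extending the work of Weller \cite{W}, Hock and Shadrin determined what these dualities do to a wave function with an arbitrary base point \cite[Section~3]{HS}. The swap acts on it by a double Laplace transform, and both dualities act on its quantum curve by explicit substitutions. The difficulty of their theorem lies in the result it starts from, the duality for kernels of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite[Theorem~4.3]{ABDKS2}, see also \cite{ABDKS3}. The proof of that result builds on the Fock space computations of \cite{ABDKS1} and on the calculus of Gaussian integrals of \cite[Sections~6 and~7]{ABDKS2}.

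We prove the theorem of Hock and Shadrin for all admissible systems of differentials without these results. The idea is to avoid computing the dual wave function from the graph formula, and to recognize it by its properties. The kernel is the first member of a sequence of skew-symmetric functions, each of which is a residue of the next one. The Laplace transform preserves skew-symmetry. One integration by parts shows that it also preserves the residues, and that it acts on the finite parts by the swap formula. Finally, the finite parts of such a sequence determine its first member. Beyond this we use only Cauchy's determinant and the usual rules for formal Gaussian integrals.

Several ingredients are borrowed. The principle that fermions undergo a Fourier transform when $x$ and $y$ are exchanged goes back to \cite{KM,ADKMV}. Our functions $K_n$ are a disconnected form of the extended differentials of \cite{ABDKS2}. The link between Laplace integrals and the operator in the swap formula, used in the first step of Lemma~\ref{lem:pair}, is known from \cite{H2,ABDKS2}. The cancellation property in Definition~\ref{def:susy} is the one that characterizes supersymmetric polynomials \cite{St}, and Lemma~\ref{lem:reconstruct} is a relative of the exponential formula of \cite{BergE}. Once the wave functions are related, we pass to operators as in \cite{HS}. What is new is the deduction of the duality from the preservation of residues.

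\subsection{Organization of the paper}
Section~\ref{sec:background} collects the definitions. Section~\ref{sec:main} proves the duality for wave functions (Proposition~\ref{prop:wave}) and then the two substitution rules for quantum curves (Theorems~\ref{thm:xy} and~\ref{thm:sympl}). Section~\ref{sec:examples} contains three examples.

\section{Background}\label{sec:background}

\subsection{Systems of differentials and wave functions}
Let $\Sigma$ be a connected Riemann surface with nonzero meromorphic differentials $dx$ and $dy$, and let $x,y$ be local primitives. Let $\omega_{g,n}$, $(g,n)\ne(0,1)$, be symmetric meromorphic $n$-differentials, and put
\[
\omega_n=\sum_{g:\,(g,n)\neq(0,1)}\hbar^{2g-2+n}\omega_{g,n},
\qquad
\tilde\omega_n=\omega_n-\delta_{n,2}\frac{dx_1\,dx_2}{(x_1-x_2)^2}.
\]
The system is \emph{admissible} if each coefficient of each $\tilde\omega_n$ is regular on the diagonals, in particular at $(o,\dots,o)$ for generic $o\in\Sigma$. No recursion is assumed.

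Fix a point $o$ at which all these coefficients are regular and $x$ and $y$ are both local coordinates. This excludes at most countably many points. We write $y(\cdot)$ and $x(\cdot)$ for the mutually inverse transition functions, and $x'=dx/dy$. The letters $a,b$ denote values of $x$, and $p,q$ denote values of $y$.

Functions are formal Laurent series in $\hbar$, and words such as ``holomorphic'' refer to their coefficients. Any given order in $\hbar$ involves finitely many $\omega_{g,n}$, so at each order we can work in a small disc around $o$. The resulting identities extend to other points by analytic continuation.

Let $\gamma_i$ be the segment from $b_i$ to $a_i$, and let $\gamma=\gamma_1+\dots+\gamma_n$. Define
\begin{align*}
\tau_n(a_1,b_1;\dots;a_n,b_n)&=\exp\sum_{k\ge1}\frac1{k!}\int_\gamma\!\cdots\!\int_\gamma\tilde\omega_k,\\
K_n&=C_n\tau_n,\qquad C_n=\det\Big(\frac1{a_i-b_j}\Big)_{i,j=1}^n .
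\end{align*}
The function $K_1$ is the \emph{kernel}. The \emph{wave function} at $x=a$ with base point $x_0=b$ is
\[
\psi(a,b)=e^{\frac1\hbar\int_b^a y\,dx}\,\tau_1(a,b).
\]
Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
C_n=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}
=\prod_i\frac1{a_i-b_i}\cdot\exp\sum_{i<j}\int_{\gamma_i}\!\int_{\gamma_j}\frac{dt\,dt'}{(t-t')^2},
\end{equation}
where the last form is used when the $\gamma_i$ lie near pairwise distinct points. The residue of $C_n$ at $a_n=b_n$ is $C_{n-1}$.

\begin{definition}\label{def:susy}
A sequence $T_n(a_1,b_1;\dots;a_n,b_n)$, $n\geq 0$, of holomorphic power series in $\hbar$ is \emph{supersymmetric} if $T_0=1$, each $T_n$ is symmetric in the $a_i$ and separately in the $b_i$, and $T_n|_{a_n=b_n}=T_{n-1}$.
\end{definition}

The sequence $\tau_n$ is supersymmetric, since the integrals depend only on the boundary of $\gamma$.

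\subsection{Quantum curves}\label{sec:operators}
The operators
\[
\hat x=a,\qquad \hat y=\hbar\partial_a,\qquad \hat x_0=b,\qquad \hat y_0=-\hbar\partial_b
\]
act on germs of the form $e^{\frac1\hbar\int_b^ay\,dx}f(a,b)$. We call $f$ the \emph{amplitude}. We take germs at a generic point, so that $a\ne b$ and $y(a)\neq y(b)$.

On amplitudes, each of these operators has the form $A=A_0+\hbar A_1+\cdots$, where $A_0$ is a function and the $A_k$ are differential operators. If $\phi$ is holomorphic near the value of $A_0$ at the chosen point, set
\begin{equation}\label{eq:calculus}
\phi(A)=\frac1{2\pi i}\oint\phi(\lambda)\,(\lambda-A)^{-1}\,d\lambda .
\end{equation}
Here the contour is a small circle around that value, and the resolvent is expanded in $\hbar$. The result is an operator of the same form. This gives a meaning to the inverses, exponentials and roots that occur in \cite{HS}.

An \emph{operator expression} $\hat P_\hbar(\hat x,\hat y;\hat x_0,\hat y_0)$ is built from the four operators and constants by sums, products, power series in $\hbar$ and \eqref{eq:calculus}. A quantum curve is such an expression that annihilates $\psi$.

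\subsection{The two dualities}
Let $f(a,b)$ have at most a simple pole on the diagonal. Substitute $a=x+\hbar u/2$ and $b=x-\hbar u/2$, put $y=y(x)$, and expand:
\begin{equation}\label{eq:w}
e^{\frac1\hbar\int_b^ay\,dx}f(a,b)=e^{uy}\sum_{r\ge-1}w_r(y)\,u^r .
\end{equation}
Since $\frac1\hbar\int_b^a y\,dx-uy=O(\hbar^2u^3)$, finitely many $w_r$ contribute to each order in $\hbar$. Define
\begin{equation}\label{eq:S}
\sS f=-\sum_{r\ge0}(-\partial_y)^r(x'w_r).
\end{equation}
A subscript $i$ on an operator means that it acts on the $i$-th pair of variables.

\begin{definition}[{\cite[Section~3.2]{ABDKS3}}]
The \emph{$x$-$y$ swap} of an admissible system is given, at pairwise distinct points, by
\begin{equation}\label{eq:swap}
\frac{\omega_n^\vee}{dy_1\cdots dy_n}
=\sS_1\cdots\sS_n\bigg(\prod_{i=1}^n\frac1{a_i-b_i}\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{e\in E(\Gamma)}\int_{\gamma_{e(1)}}\!\!\cdots\int_{\gamma_{e(|e|)}}\!\omega_e\bigg).
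\end{equation}
The sum runs over connected graphs with $n$ labeled vertices and with multiedges $e$, whose $|e|\ge1$ legs end at the vertices $e(1),\dots,e(|e|)$. We take $\omega_e=\omega_2$ if $e$ has two legs ending at different vertices, and $\omega_e=\tilde\omega_{|e|}$ otherwise.
\end{definition}

In \cite{ABDKS3} the integral of $h\,dx$ over $\gamma_i$ is written as $\hbar u_i\,\mathcal S(\hbar u_i\partial_{x_i})h$, with $\mathcal S(t)=(e^{t/2}-e^{-t/2})/t$. A multiedge with $k$ legs has order at least $2k-2$ in $\hbar$, so $\omega^\vee_n=O(\hbar^{n-2})$. The coefficient of $\hbar^{2g-2+n}$ is $\omega^\vee_{g,n}$. All dual objects ($\tilde\omega_n^\vee$, $\tau_n^\vee$, $\psi^\vee(p,q)$, $\hat x^\vee=p$, $\hat y^\vee=\hbar\partial_p$, and so on) are defined as before, with $x$ and $y$ exchanged.

If disconnected graphs are allowed, the sum in \eqref{eq:swap} becomes the exponential of the sum over single multiedges. By \eqref{eq:cauchy}, the expression in brackets is then $K_n$. Splitting graphs into connected components, we obtain
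\begin{equation}\label{eq:swap-disc}
\sS_1\cdots\sS_nK_n=\sum_{\pi}\prod_{I\in\pi}\frac{\omega^\vee_{|I|}(z_I)}{\prod_{i\in I}dy_i},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$ are the points of $\Sigma$ with coordinates $y_i$.

Now let $R=\sum_{g\ge0}\hbar^{2g}R_g$ and $x^\dagger=x+R_0(y)$. Assume that $dx^\dagger$ is meromorphic and nonzero, and that $R_g(y)\,dy$ is meromorphic for $g\geq1$. The \emph{symplectic dual} system $\{\omega^\dagger_{g,n}\}$ is obtained in three steps. Apply the swap. Add $R_g(y)\,dy$ to each $\omega^\vee_{g,1}$, including $\omega^\vee_{0,1}=x\,dy$. Then apply the swap with $(y,x^\dagger)$ in place of $(x,y)$.

\subsection{Formal Gaussian integrals}
Let $\varphi$ be a holomorphic function of two variables with a nondegenerate critical point $\xi$ and Hessian $H$ at $\xi$. Let $\varphi_3$ be the part of its Taylor series at $\xi$ of degree at least $3$. By definition,
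\begin{equation}\label{eq:gauss}
\frac1{2\pi\hbar}\iint e^{\varphi/\hbar}h
=\frac{e^{\varphi(\xi)/\hbar}}{\sqrt{\det H}}\;
e^{-\frac\hbar2\sum_{i,j}(H^{-1})_{ij}\partial_i\partial_j}\big(e^{\varphi_3/\hbar}h\big)\Big|_{\xi}.
\end{equation}
This is the stationary phase series, cf.\ \cite[Theorem~7.7.5]{Ho}. One may change variables, integrate by parts, and differentiate with respect to parameters. Indeed, at each order in $\hbar$ these rules are polynomial identities in $(\det H)^{-1/2}$ and the Taylor coefficients of the data. They hold for real data with $H$ negative definite, where \eqref{eq:gauss} is the asymptotic expansion of a convergent integral, and hence they hold in general.

For $\Phi=e^{\frac1\hbar\int_b^ay\,dx}f$, put
\[
(\cL\Phi)(p,q)=\frac i{2\pi\hbar}\iint e^{(pb-qa)/\hbar}\,\Phi(a,b)\,da\,db .
\]
The critical point is $(a,b)=(x(q),x(p))$, and the critical value is $\int_q^px\,dy$. The phase is a function of $a$ plus a function of $b$, so \eqref{eq:gauss} gives $\cL\Phi=e^{\frac1\hbar\int_q^px\,dy}\,\sL f$ with
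\begin{equation}\label{eq:L}
(\sL f)(p,q)=-\sqrt{x'(p)}\sqrt{x'(q)}\;\big((D_\hbar\otimes D_{-\hbar})f\big)\big(x(q),x(p)\big).
\end{equation}
Here $D_\hbar=1+O(\hbar)$ is a series of differential operators in one variable with holomorphic coefficients. The same branch of $\sqrt{x'}$ is used twice, and the minus sign is our choice of the sign of $\sqrt{\det H}$. Formula \eqref{eq:L} applies to meromorphic $f$ as well. Differentiation under the integral and integration by parts give
\begin{equation}\label{eq:intertwine}
\cL\,a=-\hbar\partial_q\,\cL,\qquad
\cL\,b=\hbar\partial_p\,\cL,\qquad
\cL\,\hbar\partial_a=q\,\cL,\qquad
\cL\,(-\hbar\partial_b)=p\,\cL .
\end{equation}
We write $\cL^\vee$ for the same transform with $x$ and $y$ exchanged.

\section{Wave functions and quantum curves under the dualities}\label{sec:main}

We begin with the relation between the two wave functions.

\begin{proposition}\label{prop:wave}
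The $x$-$y$ swap of an admissible system is admissible. We have $\cL^\vee=\cL^{-1}$, and
\begin{align}
\frac{\psi^\vee(p,q)}{p-q}&=\frac i{2\pi\hbar}\iint e^{(pb-qa)/\hbar}\,\frac{\psi(a,b)}{a-b}\,da\,db,\label{eq:forward}\\
\frac{\psi(a,b)}{a-b}&=\frac i{2\pi\hbar}\iint e^{(aq-bp)/\hbar}\,\frac{\psi^\vee(p,q)}{p-q}\,dp\,dq.\label{eq:backward}
\end{align}
\end{proposition}

Equation \eqref{eq:forward} is the duality for kernels, $K_1^\vee=\sL K_1$, and \eqref{eq:backward} is the extended Laplace transform of \cite{HS}. The proof rests on two lemmas. For a function $F(p,q)$ with at most a simple pole on the diagonal, define its \emph{finite part} by
\[
(\fp F)(t)=\partial_p\big((p-q)F\big)\big|_{p=q=t}.
\]

\begin{lemma}\label{lem:pair}
Suppose that $f-\frac c{a-b}$ is holomorphic near a point of the diagonal, where $c$ does not depend on $a$ and $b$. Then $\sL f-\frac c{p-q}$ is holomorphic near the corresponding point, and $\fp\sL f=\sS f$.
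\end{lemma}

\begin{proof}
Let $\Phi=e^{\frac1\hbar\int_b^ay\,dx}f$, and let $w_r$ be as in \eqref{eq:w}. Thus $w_{-1}=c/\hbar$.

First suppose that $c=0$. Take $p=q$ and use the integration variables $s=a-b$ and $\eta=y(\frac{a+b}2)$. The phase becomes $s(\eta-p)+O(s^3)$, and the Jacobian is $\pm x'(\eta)$. By \eqref{eq:gauss} and \eqref{eq:w},
\[
(\cL\Phi)(p,p)=-e^{-\hbar\partial_s\partial_\eta}\sum_{r\ge0}x'(\eta)\,w_r(\eta)\Big(\frac s\hbar\Big)^r\,\Big|_{s=0,\,\eta=p}=(\sS f)(p),
\]
where the sign is fixed by the leading term of \eqref{eq:L}. By \eqref{eq:intertwine}, $\frac\hbar2(\partial_p-\partial_q)\cL=\cL\,\frac{a+b}2$. Hence Taylor's formula gives, as a series in $v$,
\begin{equation}\label{eq:regular}
(\cL\Phi)\big(y+\tfrac{\hbar v}2,\,y-\tfrac{\hbar v}2\big)=-\sum_{r\ge0}(-\partial_y)^r\big(e^{vx}x'w_r\big),\qquad x=x(y).
\end{equation}

Now let $c$ be arbitrary. The amplitude of $(\partial_a+\partial_b)\Phi$ is
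\[
(\partial_a+\partial_b)f+\hbar^{-1}\big(y(a)-y(b)\big)f,
\]
which is holomorphic. By \eqref{eq:intertwine},
\[
(p-q)\,\cL\Phi=-\hbar\,\cL\big((\partial_a+\partial_b)\Phi\big).
\]
So $\sL f$ has at most a simple pole, and we may apply \eqref{eq:regular} to the right-hand side. In the variables of \eqref{eq:w} we have $\partial_a+\partial_b=\frac1{x'}\partial_y$, and this operator replaces $x'w_r$ by $\partial_yw_r+w_{r-1}$. Put $g_r=e^{vx}w_r$. At $p=y+\frac{\hbar v}2$, $q=y-\frac{\hbar v}2$ we get
\[
v\,\cL\Phi=\sum_{r\ge0}(-\partial_y)^r\big(\partial_yg_r+g_{r-1}-vx'g_r\big)
=g_{-1}-v\sum_{r\ge0}(-\partial_y)^r(x'g_r),
\]
because the first two terms telescope. Since $g_{-1}=e^{vx}c/\hbar$ and $\frac1\hbar\int_q^px\,dy=vx+O(v^3)$, this yields
\[
\sL f=\frac c{\hbar v}+\sS f+O(v),\qquad \hbar v=p-q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reconstruct}
Let $T_n(p_1,q_1;\dots;p_n,q_n)$ be a supersymmetric sequence, and put
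\[
\ell_n(t_1,\dots,t_n)=\partial_{p_1}\cdots\partial_{p_n}\log T_n\big|_{p_i=q_i=t_i}.
\]
The functions $\ell_n$ are holomorphic and symmetric. For pairwise distinct $t_i$,
\begin{equation}\label{eq:moments}
\fp_1\cdots\fp_n(C_nT_n)=\sum_\pi\prod_{I\in\pi}\ell^+_{|I|}(t_I),
\qquad \ell_k^+=\ell_k+\frac{\delta_{k,2}}{(t_1-t_2)^2}.
\end{equation}
Moreover, for every $N$,
\begin{equation}\label{eq:picard}
\log T_1(p,q)=\sum_{n=1}^N\frac1{n!}\int_q^p\!\cdots\!\int_q^p\ell_n\,dt_1\cdots dt_n+O\big((p-q)^{N+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $T_n=1$ when $p_i=q_i$ for all $i$. So $\log T_n$ is well defined, and the first assertion is clear.

By \eqref{eq:cauchy}, $C_nT_n\prod_i(p_i-q_i)=e^G$, where
\[
G=\log T_n+\sum_{i<j}\int_{q_i}^{p_i}\!\int_{q_j}^{p_j}\frac{dt\,dt'}{(t-t')^2}.
\]
Setting $p_j=q_j$ deletes the $j$-th pair from $G$. Hence at $p_i=q_i=t_i$ we have $G=0$ and $(\prod_{i\in I}\partial_{p_i})G=\ell^+_{|I|}(t_I)$ for nonempty $I$. The chain rule for $\partial_{p_1}\cdots\partial_{p_n}e^G$ gives \eqref{eq:moments}.

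For \eqref{eq:picard}, fix $q$ and put
\[
M_n(p;t_1,\dots,t_n)=\partial_{p_1}\cdots\partial_{p_n}\log T_{n+1}(p,q;p_1,q_1;\dots;p_n,q_n)\big|_{p_i=q_i=t_i}.
\]
Then $M_0=\log T_1$ and $M_n(q;t)=\ell_n(t)$, with $\ell_0=0$. Supersymmetry gives
\[
T_{n+2}(p,q;\dots;p',p)=T_{n+1}(p',q;\dots).
\]
Taking the logarithm and differentiating in $p'$ at $p'=p$, we find $\partial_pM_n(p;t)=M_{n+1}(p;t,p)$. Therefore
\[
M_n(p;t)=\ell_n(t)+\int_q^pM_{n+1}(t';t,t')\,dt'.
\]
Iterating, we write $M_0$ as the sum of the integrals $\int_q^pdt_1\int_q^{t_1}dt_2\cdots\int_q^{t_{n-1}}dt_n\,\ell_n$ for $n\le N$, plus an $(N+1)$-fold integral of a holomorphic function. As $\ell_n$ is symmetric, its iterated integral is $1/n!$ times its integral over the cube.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
Put $\widehat K_n=\sL_1\cdots\sL_nK_n$ and $T_n=\widehat K_n/C_n$, where $C_n$ is now taken in the variables $p_i,q_i$.

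\emph{Step 1: the sequence $T_n$ is supersymmetric.} The function $K_n$ is skew-symmetric in the $a_i$ and in the $b_i$. By \eqref{eq:L}, the operator $\sL_1\cdots\sL_n$ acts in the same way on all the $a_i$, and in the same way on all the $b_i$. So $\widehat K_n$ is skew-symmetric in the $q_i$ and in the $p_i$. It is meromorphic, with poles only on the divisors $p_i=q_j$.

At a generic point of the divisor $a_n=b_n$, the difference $K_n-K_{n-1}/(a_n-b_n)$ is holomorphic. Apply Lemma~\ref{lem:pair} to the last pair, with the other variables as parameters, and then apply $\sL_1\cdots\sL_{n-1}$. We find that
\begin{equation}\label{eq:residue}
\widehat K_n-\frac{\widehat K_{n-1}}{p_n-q_n}\quad\text{is holomorphic at a generic point of }p_n=q_n .
\end{equation}
By skew-symmetry, all poles of $\widehat K_n$ are simple. Thus $\widehat K_n\prod_{i,j}(p_i-q_j)$ is holomorphic. Being skew-symmetric, it is divisible by the Vandermonde products in the $p_i$ and in the $q_i$. By \eqref{eq:cauchy}, $T_n$ is holomorphic and symmetric in each set of variables. Finally, \eqref{eq:residue} says that $T_n|_{p_n=q_n}=T_{n-1}$.

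\emph{Step 2: $T_1=\tau_1^\vee$.} Let the $n$ pairs lie near pairwise distinct points. In each pair, $K_n$ has a simple pole whose residue does not depend on that pair. This remains true after $\sL_j$ or $\sS_j$ is applied to other pairs. Operators acting on different pairs commute, so Lemma~\ref{lem:pair}, applied to one pair at a time, gives
\[
\fp_1\cdots\fp_n(C_nT_n)=\sS_1\cdots\sS_nK_n .
\]
Compare \eqref{eq:moments} with \eqref{eq:swap-disc}. By induction on $n$,
\[
\tilde\omega_n^\vee=\ell_n(y_1,\dots,y_n)\,dy_1\cdots dy_n .
\]
In particular, $\tilde\omega^\vee_n$ is holomorphic at $(o,\dots,o)$. Every diagonal is irreducible and passes through this point, so the dual system is admissible.

Since $\ell_n=O(\hbar^{n-2})$, the sum in \eqref{eq:picard} stabilizes at each order in $\hbar$ as $N$ grows. So each coefficient of $\log T_1-\log\tau_1^\vee$ vanishes to infinite order at $p=q$, and is therefore zero. This proves \eqref{eq:forward}.

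\emph{Step 3: inversion.} By \eqref{eq:intertwine} and its dual version, $\cL^\vee\cL$ commutes with $a$, $b$, $\partial_a$ and $\partial_b$. By \eqref{eq:L}, it acts on amplitudes as a series of differential operators. Hence it is multiplication by a constant. Applying Lemma~\ref{lem:pair} twice to $f=1/(a-b)$ shows that the constant is $1$. In the same way $\cL\cL^\vee=1$, and \eqref{eq:backward} follows from \eqref{eq:forward}.
\end{proof}

\begin{remark}
Suppose that $\{\omega_{g,n}\}$ comes from generalized topological recursion on a compact curve. Then its swap comes from the recursion for the dual spectral curve \cite{ABDKS3}. As in \cite{HS}, this separate theorem is needed only to interpret $\psi^\vee$ in applications. We neither use it nor reprove it.
\end{remark}

\subsection{The quantum curve under the \texorpdfstring{$x$-$y$}{x-y} duality}
Introduce the operators
\[
\hat Y=\hat y-\frac\hbar{\hat x-\hat x_0},\qquad
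\hat Y_0=\hat y_0-\frac\hbar{\hat x-\hat x_0},
\]
and define $\hat Y^\vee,\hat Y_0^\vee$ and $\hat Y^\dagger,\hat Y_0^\dagger$ in the same way.

\begin{theorem}\label{thm:xy}
Let $\{\omega_{g,n}\}$ be admissible. An operator expression $\hat P_\hbar(\hat x,\hat y;\hat x_0,\hat y_0)$ annihilates $\psi$ if and only if
\[
\hat P_\hbar\Big(\hat y_0^\vee-\frac\hbar{\hat x^\vee-\hat x_0^\vee},\;
\hat x_0^\vee-\frac\hbar{\hat y^\vee-\hat y_0^\vee};\;
\hat y^\vee-\frac\hbar{\hat x^\vee-\hat x_0^\vee},\;
\hat x^\vee-\frac\hbar{\hat y^\vee-\hat y_0^\vee}\Big)
\]
annihilates $\psi^\vee$. The order of all factors is kept in the substitution.
\end{theorem}

\begin{proof}
Let $\Lambda=(p-q)\circ\cL\circ(a-b)^{-1}$. It takes germs at a pair of points $(z,z_0)$ to dual germs at $(z_0,z)$. By Proposition~\ref{prop:wave}, it is invertible and $\Lambda\psi=\psi^\vee$. We have
\[
\hat Y=(a-b)\circ\hbar\partial_a\circ(a-b)^{-1},\qquad
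\hat Y_0=(a-b)\circ(-\hbar\partial_b)\circ(a-b)^{-1},
\]
and likewise on the dual side. So \eqref{eq:intertwine} says that $A\mapsto\Lambda A\Lambda^{-1}$ acts by
\begin{equation}\label{eq:rule}
(\hat x,\hat Y,\hat x_0,\hat Y_0)\longmapsto(\hat Y_0^\vee,\hat x_0^\vee,\hat Y^\vee,\hat x^\vee).
\end{equation}
In particular, $\hat x-\hat x_0\mapsto-(\hat y^\vee-\hat y_0^\vee)$, which gives the stated images of $\hat y$ and $\hat y_0$. By \eqref{eq:L}, this conjugation preserves the leading term $A_0$ at corresponding points. It respects resolvents, and hence \eqref{eq:calculus}. So the expression in the theorem is $\Lambda\hat P_\hbar\Lambda^{-1}$, and it maps $\psi^\vee$ to $\Lambda\hat P_\hbar\psi$.
\end{proof}

\subsection{The quantum curve under the symplectic duality}
Let $\psi^\dagger$ be the wave function of the symplectic dual system, with $\omega^\dagger_{0,1}=y\,dx^\dagger$.

\begin{theorem}\label{thm:sympl}
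Let $\{\omega_{g,n}\}$ be admissible, and put $\hat X=\hat x^\dagger-R(\hat Y^\dagger)$ and $\hat X_0=\hat x_0^\dagger-R(\hat Y_0^\dagger)$. An operator expression $\hat P_\hbar(\hat x,\hat y;\hat x_0,\hat y_0)$ annihilates $\psi$ if and only if
\[
\hat P_\hbar\Big(\hat X,\;\hat Y^\dagger+\frac\hbar{\hat X-\hat X_0};\;
\hat X_0,\;\hat Y_0^\dagger+\frac\hbar{\hat X-\hat X_0}\Big)
\]
annihilates $\psi^\dagger$.
\end{theorem}

\begin{proof}
The middle step of the symplectic duality preserves admissibility and multiplies $\psi^\vee$ by $\exp\big(\frac1\hbar\int_q^pR(y)\,dy\big)$. Conjugation by this factor subtracts $R(\hat x^\vee)$ from $\hat Y^\vee$ and $R(\hat x_0^\vee)$ from $\hat Y_0^\vee$. The first and last steps act by \eqref{eq:rule}. Thus the invertible map that takes $\psi$ to $\psi^\dagger$ acts on operators by
\begin{align*}
(\hat x,\hat Y,\hat x_0,\hat Y_0)&\longmapsto(\hat Y_0^\vee,\hat x_0^\vee,\hat Y^\vee,\hat x^\vee)\\
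&\longmapsto\big(\hat Y_0^\vee-R(\hat x_0^\vee),\,\hat x_0^\vee,\,\hat Y^\vee-R(\hat x^\vee),\,\hat x^\vee\big)\\
&\longmapsto(\hat X,\hat Y^\dagger,\hat X_0,\hat Y_0^\dagger).
\end{align*}
It remains to use $\hat y=\hat Y+\hbar/(\hat x-\hat x_0)$ and $\hat y_0=\hat Y_0+\hbar/(\hat x-\hat x_0)$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\Sigma=\mathbb P^1$. The \emph{trivial system} has $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$ and $\omega_{g,n}=0$ for $2g-2+n>0$.

\subsection{The Airy curve}
Take the trivial system with $x=z$ and $y=z^2$. Then $K_1=1/(a-b)$ and $\sum_rw_ru^r=e^{\hbar^2u^3/12}/(\hbar u)$. Lemma~\ref{lem:pair} gives
\[
\fp\sL K_1=-\frac\hbar{12}\,\partial_y^2\frac1{2\sqrt y}+O(\hbar^3)=-\frac{\hbar}{32\,z^5}+O(\hbar^3).
\]
Hence $\omega_{1,1}^\vee=-dz/(16z^4)$. This is the value given by topological recursion for $x^\vee=z^2$, $y^\vee=z$, and it serves as a check of the signs.

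\subsection{Curves on which \texorpdfstring{$y$}{y} is a global coordinate}
Let $y=z$ and $x=\alpha(z)/\beta(z)$, with polynomials $\alpha$ and $\beta$. Let $\{\omega_{g,n}\}$ be obtained from the trivial system by the swap with $x$ and $y$ exchanged. The wave function $\exp\big(\frac1\hbar\int_q^p x\,dy\big)$ of the trivial system is annihilated by $\alpha(\hat x_0^\vee)-\beta(\hat x_0^\vee)\hat y_0^\vee$. By Theorem~\ref{thm:xy}, $\psi$ is annihilated by
\[
\alpha(\hat Y)-\beta(\hat Y)\Big(\hat x-\frac\hbar{\hat y-\hat y_0}\Big),
\]
in agreement with \cite[Section~4.1]{HS}.

\subsection{A logarithmic curve}
Take the trivial system with $x=\log z$ and $y=z^m$. Here
\[
\frac{\psi}{x-x_0}=\frac{\sqrt{zz_0}}{z-z_0}\,e^{(z^m-z_0^m)/(m\hbar)},
\]
so $\psi$ is annihilated by $(\hat Y-\frac\hbar2-e^{m\hat x})(e^{\hat x}-e^{\hat x_0})$. The choice $R(y)=-y^r$ leads to the curve $x^\dagger=\log z-z^{mr}$, $y=z^m$ of the $r$-spin orbifold Hurwitz numbers. By Theorem~\ref{thm:sympl}, the wave function $\psi^\dagger$ with an arbitrary base point is annihilated by
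\[
\Big(\hat Y^\dagger-\frac\hbar2-e^{m\hat X}\Big)\big(e^{\hat X}-e^{\hat X_0}\big),
\qquad \hat X=\hat x^\dagger+(\hat Y^\dagger)^r,\quad \hat X_0=\hat x_0^\dagger+(\hat Y_0^\dagger)^r .
\]

\end{document}
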